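\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Hol}{H^{1,\mathrm{loc}}_0(\Delta,\Omega)}

\title{A short proof that the cut-off resolvent can grow arbitrarily fast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma\subset\R^n$, $n\geq 2$, be a compact sound-soft obstacle with
connected complement. Chandler-Wilde and Sadeghi showed that, given increasing
wavenumbers $k_j$ with $\sum_j k_j^{-n}<\infty$, one can choose $\Gamma$ so that
the norm of the cut-off resolvent at $k_j$ exceeds a prescribed number $a_j$, for
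every $j$. Their proof packs resonating cubes in layers, by induction on the
dimension, and then uses the layers to check that the complement is connected. We
give a short, self-contained proof in which the complement is built first, from
overlapping cubes, each placed by a volume count and the intermediate value
theorem. Compactness of $\Gamma$ and connectedness of its complement are then
immediate. A variant shows that, for the same sequences, the obstacle can be made
Lipschitz away from one point.
\end{abstract}

\noindent\textbf{Key words.} Helmholtz equation, obstacle scattering, cut-off
resolvent, quasimode

\smallskip
\noindent\textbf{AMS subject classifications.} 35J05, 35P25, 47A10

\section{Introduction}\label{sec:intro}

Let $n\geq 2$. By an \emph{obstacle} we mean a non-empty compact set
$\Gamma\subset\R^n$ whose complement $\Omega:=\R^n\setminus\Gamma$ is connected.
For a wavenumber $k>0$ and a source $f\in L^2(\Omega)$ of bounded support, the
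sound-soft scattering problem asks for $u\in\Hol$ with
\begin{equation}\label{eq:he}
\Delta u+k^2u=-f \quad\mbox{in }\Omega
\end{equation}
and, uniformly in the direction of $x$,
\begin{equation}\label{eq:src}
\frac{x}{|x|}\cdot\nabla u(x)-\ri k u(x)=o\big(|x|^{-(n-1)/2}\big)
\quad\mbox{as } |x|\to\infty .
\end{equation}
The space $\Hol$, defined in \S\ref{sec:fs}, encodes the Dirichlet boundary
condition. For every obstacle this problem has exactly one solution
$u=:R(k)f$, which depends continuously on $f$ \cite{Wilcox,NR}.

\subsection{The question}

Put $R_\Gamma:=\max_{x\in\Gamma}|x|$. For $R>R_\Gamma$ let $\chi_R$ be the
characteristic function of $\Omega_R:=\{x\in\Omega:|x|<R\}$, and let
\begin{equation}\label{eq:C}
C_{k,R}:=\|\chi_R R(k)\chi_R\|_{L^2(\Omega)\to L^2(\Omega)}
\end{equation}
be the norm of the \emph{cut-off resolvent}. We are concerned with how large
$C_{k,R}$ can be, for one fixed obstacle, along a prescribed sequence of
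wavenumbers. Chandler-Wilde and Sadeghi \cite{CS} showed that there is no limit,
provided the sequence is not too dense. Our aim is a simpler proof of their
theorem.

\subsection{Previous work}\label{sec:prev}

Under geometric or smoothness assumptions the growth of $C_{k,R}$ as
$k\to\infty$ is restricted. Star-shaped obstacles have $C_{k,R}=O(k^{-1})$
\cite{Morawetz,CM}. Every $C^\infty$ obstacle has $C_{k,R}=O(\re^{\alpha k})$ for
some $\alpha>0$ \cite{Burq}, and an elliptical cavity produces exponential growth
along a sequence \cite{Betcke}. For Lipschitz obstacles the growth is polynomial
off a set of wavenumbers of arbitrarily small measure \cite{LSW}. See
\cite[\S1.2]{CS} for a fuller account.

The obstacle of \cite{CS} is the closure of a union of Helmholtz resonators. The
$j$th is the boundary of a cube, tuned to the wavenumber $k_j$, with a small
aperture. The proof has three parts.
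\begin{itemize}
\item[(1)] A small aperture makes $C_{k_j,R}$ large. This is deduced from a
variational formulation, a sign property of the Dirichlet-to-Neumann map, and a
trace inequality. A shorter argument, which cuts off an eigenfunction of the cube
near the aperture, is given in \cite[\S3.1]{CS} at the suggestion of a referee.
\item[(2)] The cubes fit disjointly in a bounded set. This is the theorem of Meir
and Moser \cite{MM}, proved by arranging the cubes in layers, with an induction
on the dimension. (An earlier packing theorem, for convex bodies, is in
\cite{Kosinski}. Chaumont-Frelet \cite{CF} uses a layered packing in a related
scattering problem.)
\item[(3)] The complement of the obstacle is connected. This does not follow from
(2), because the cubes of a packing can accumulate on a closed surface
\cite[Remark~1.8]{CS}. It is checked from the structure of the layers, separately
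for finitely many and for infinitely many layers.
\end{itemize}

\subsection{Main results}\label{sec:main}

The following statement contains the main result of \cite{CS}, which is
Theorem~1.4 there.

\begin{theorem}\label{thm:main}
Let $(k_j)_{j\in\N}$ be a positive, non-decreasing sequence with
\begin{equation}\label{eq:sum}
\sum_{j=1}^\infty k_j^{-n}<\infty,
\end{equation}
and let $(a_j)_{j\in\N}$ be any positive sequence. Then there is a compact set
$\Gamma\subset\R^n$, with $\Omega=\R^n\setminus\Gamma$ connected, such that
$C_{k_j,R}>a_j$ for all $j\in\N$ and all $R>R_\Gamma$.
\end{theorem}

Our proof replaces (2) and (3) by one step, in which we construct $\Omega$ rather
than $\Gamma$. We surround each resonator by a \emph{room}, a concentric open
cube twice as wide, and we take the exterior of a large cube as room number zero.
Each resonator is then placed so that it just touches the union of the earlier
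rooms. As a result its own room overlaps an earlier one, while no room reaches
the resonator of another. The rooms, with the resonator walls removed, make up a
connected open set, and $\Gamma$ is whatever is left. We never need to know where
the resonators accumulate.

This placement rule, and its use to define $\Omega$, are what we believe to be
new. The use of tuned cubes is from \cite{CS}, and Lemma~\ref{lem:one} below is
the cut-off argument of \cite[\S3.1]{CS}, with the aperture moved to the centre
of a face. The volume count that finds space for each cube is the familiar one
for greedy packings, and assembling a domain from rooms recalls the
rooms-and-passages examples of spectral theory, e.g., \cite{HSS}. We do not
recover the size of the container in \cite{MM}, or the closed formula for the
apertures in \cite[Theorem~1.5]{CS}; the theorem needs neither.

The obstacle just described may be very irregular. A variant of the placement
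gives one whose shape is under control.

\begin{theorem}\label{thm:point}
In Theorem~\ref{thm:main} one can take
$\Gamma=\{0\}\cup\bigcup_{j\in\N}K_j$, where the $K_j$ are pairwise disjoint
compact subsets of $\R^n\setminus\{0\}$ and each neighbourhood of $0$ contains
all but finitely many of them. The $K_j$ can be chosen to be boundaries of cubes
with one aperture each. They can also be chosen to be closures of Lipschitz
domains, and then $\partial\Omega$ is locally a Lipschitz graph except at $0$.
\end{theorem}

Obstacles of these two kinds are obtained in \cite[Theorem~1.10 and \S1.4]{CS}
under a condition on $(k_j)$, involving iterated logarithms, that is more
restrictive than \eqref{eq:sum}.

\subsection{Further questions}

We leave two questions open. First, can \eqref{eq:sum} be weakened? It is forced
by volume when each wavenumber has its own cube \cite[Remark~1.7]{CS}, so a
different construction would be needed. Second, as asked in \cite[\S1.4]{CS}, is
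there a limit to the growth of $C_{k,R}$ for obstacles that are Lipschitz at
every point?

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and treats one resonator.
Theorem~\ref{thm:main} is proved in \S\ref{sec:pmain}. Theorem~\ref{thm:point} is
proved in \S\ref{sec:ppoint}, which is not needed for Theorem~\ref{thm:main}.
Beyond elementary facts we use only the well-posedness of
\eqref{eq:he}--\eqref{eq:src}, which is already required to define $C_{k,R}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and notation}\label{sec:fs}

As usual, $H^1_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in
$H^1(\Omega)$. The space $\Hol$ consists of the functions $u$ on $\Omega$ such
that $\psi u\in H^1_0(\Omega)$ and $\Delta(\psi u)\in L^2(\Omega)$ for all
$\psi\in C_0^\infty(\R^n)$. It contains every $u\in H^1_0(\Omega)$ with
$\Delta u\in L^2(\Omega)$.

Let $|x|_\infty:=\max_i|x_i|$, let $\dist$ denote distance in this norm, and let
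$e_1,\dots,e_n$ be the coordinate vectors. We write
\[
Q(t,r):=\{x\in\R^n:|x-t|_\infty<r\}
\]
for the open cube with centre $t$ and volume $(2r)^n$. For $0<\eps<r$, our
resonator wall is
\[
S(r,\eps):=\partial Q(0,r)\setminus Q(re_n,\eps),
\]
the boundary of a cube with an aperture at the centre of its top face. It is
compact and contains all the vertices of the cube. Moreover,
\begin{equation}\label{eq:room}
Q(0,2r)\setminus S(r,\eps)\quad\mbox{is open and connected,}
\end{equation}
since it is the union of the connected open sets $Q(0,r)$, $Q(re_n,\eps)$ and
$Q(0,2r)\setminus\overline{Q(0,r)}$, the second of which meets the other two.

\subsection{A single resonator}

One resonator makes the resolvent large, whatever the rest of the obstacle looks
like.

\begin{lemma}[{cf.\ \cite[\S3.1]{CS}}]\label{lem:one}
Let $k,a>0$ and $r:=\pi\sqrt{n}/k$. There is an $\eps\in(0,r)$ with the following
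property. If $\Gamma$ is an obstacle and, for some $t\in\R^n$,
\[
Q(t,r)\subset\Omega\quad\mbox{and}\quad t+S(r,\eps)\subset\Gamma,
\]
then $C_{k,R}>a$ for all $R>R_\Gamma$.
\end{lemma}

\begin{proof}
Put $Q:=Q(0,r)$, $p:=re_n$ and $\phi(x):=\prod_{i=1}^n\sin(\pi x_i/r)$. Then
$\Delta\phi+k^2\phi=0$, and $\phi=0$ on $\partial Q$. All $n\geq2$ factors of
$\phi$ vanish at $p$, so $\phi=O(\eps^2)$ and $\nabla\phi=O(\eps)$ on
$Q(p,2\eps)$ as $\eps\to0$. Fix $\eta\in C_0^\infty(Q(0,2))$ with $\eta=1$ on
$Q(0,1)$, let $\eta_\eps(x):=\eta((x-p)/\eps)$, and define
\[
v_\eps:=(1-\eta_\eps)\phi,\qquad
f_\eps:=-(\Delta+k^2)v_\eps=2\nabla\eta_\eps\cdot\nabla\phi+\phi\,\Delta\eta_\eps .
\]
Since $\nabla\eta_\eps=O(\eps^{-1})$ and $\Delta\eta_\eps=O(\eps^{-2})$, the
functions $f_\eps$ are uniformly bounded. They vanish outside $Q(p,2\eps)$, so
$\|f_\eps\|_{L^2(Q)}\to0$, whereas $\|v_\eps\|_{L^2(Q)}\to\|\phi\|_{L^2(Q)}>0$.
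Fix $\eps\in(0,r)$ with $\|v_\eps\|_{L^2(Q)}>a\|f_\eps\|_{L^2(Q)}$.

Now let $\Gamma$ and $t$ be as in the statement. Let $v$ and $f$ equal
$v_\eps(\cdot-t)$ and $f_\eps(\cdot-t)$ in $Q(t,r)$, and zero in the rest of
$\Omega$. As $v_\eps$ is smooth and vanishes on $\partial Q$, it belongs to
$H^1_0(Q)$, and so $v\in H^1_0(\Omega)$. The points of $\partial Q(t,r)$ that lie
in $\Omega$ lie in the open cube $Q(t+p,\eps)$, where $v$ and $f$ vanish. Hence
$v$ is smooth in $\Omega$ and satisfies \eqref{eq:he} there. It has bounded
support, so it satisfies \eqref{eq:src}, and therefore $v=R(k)f$. Finally, the
vertices of $Q(t,r)$ belong to $\Gamma$, so $Q(t,r)\subset\Omega_R$ for
$R>R_\Gamma$, by convexity. Thus
\[
a\|f\|_{L^2(\Omega)}<\|v\|_{L^2(\Omega)}\leq C_{k,R}\|f\|_{L^2(\Omega)}. \qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $r_j:=\pi\sqrt{n}/k_j$, so that $(r_j)$ is non-increasing and
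$\sum_j r_j^n<\infty$. Let $\eps_j$ be given by Lemma~\ref{lem:one} with $k=k_j$
and $a=a_j$. A choice of centre $t_j\in\R^n$ determines the $j$th \emph{cavity},
\emph{wall} and \emph{room}:
\[
Q_j:=Q(t_j,r_j),\qquad S_j:=t_j+S(r_j,\eps_j),\qquad U_j:=Q(t_j,2r_j).
\]
By the lemma, it suffices to find centres $t_j$ and an obstacle $\Gamma$ such
that
\begin{equation}\label{eq:goal}
Q_j\subset\Omega\quad\mbox{and}\quad S_j\subset\Gamma,\qquad j\in\N.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pmain}

Put $L:=3\big(\sum_j r_j^n\big)^{1/n}$, $U_0:=\{x\in\R^n:|x|_\infty>L+r_1\}$ and
$S_0:=\emptyset$. We choose $t_1,t_2,\dots$ in turn so that
\begin{equation}\label{eq:rule}
\dist(t_j,\,U_0\cup\dots\cup U_{j-1})=r_j .
\end{equation}
This is possible. The cubes $Q(t_i,3r_i)$, $1\leq i<j$, have total volume less
than $(2L)^n$, so some $y\in Q(0,L)$ lies in none of them. Since $r_j\leq r_i$
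for $1\leq i\leq j$, the continuous function
$\dist(\cdot,U_0\cup\dots\cup U_{j-1})$ is at least $r_j$ at $y$. It vanishes on
$U_0$, so it takes the value $r_j$ somewhere.

The rule \eqref{eq:rule} has two consequences, for each $j\geq1$:
\begin{itemize}
\item[(a)] $U_j$ meets $U_i$ for some $i<j$;
\item[(b)] $\overline{Q_j}$ does not meet $U_i$ for any $i\neq j$.
\end{itemize}
Indeed, (a) holds because $r_j<2r_j$. For $i<j$, the open set $U_i$ misses $Q_j$,
and so misses $\overline{Q_j}$. For $i>j$ we have $\dist(t_i,U_j)\geq r_i$, so
$|t_i-t_j|_\infty\geq 2r_j+r_i\geq r_j+2r_i$. This proves (b).

Now define
\[
\Omega:=\bigcup_{j=0}^\infty\,(U_j\setminus S_j),\qquad
\Gamma:=\R^n\setminus\Omega .
\]
The set $\Omega$ is open and contains $U_0$, so $\Gamma$ is compact. For $j\geq1$
we have $Q_j\subset\Omega$, and $S_j\subset\Gamma$ by (b), so \eqref{eq:goal}
holds. Each set $U_j\setminus S_j$ is connected, by \eqref{eq:room} for $j\geq1$
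and because $n\geq2$ for $j=0$. By (a) and (b), each of these sets after the
first meets an earlier one. Hence $\Omega$ is connected.\qed

\subsection{Proof of Theorem \ref{thm:point}}\label{sec:ppoint}

We now place the rooms disjointly, in finite groups that shrink to the origin.
The numbers $T_j:=\big(\sum_{i\geq j}r_i^n\big)^{1/n}$ decrease to $0$. For
$m\geq0$ put
\[
\delta_m:=2^{-m}T_1,\qquad I_m:=\{j\in\N:\delta_m/2<T_j\leq\delta_m\}.
\]
The sets $I_m$ are finite, possibly empty, and partition $\N$, and
$\sum_{j\in I_m}r_j^n\leq\delta_m^n$.

Taking $j\in I_m$ in increasing order, choose
$t_j\in Q(18\delta_me_1,4\delta_m)$ outside the cubes $Q(t_i,4r_i)$ with
$i\in I_m$, $i<j$. This is possible because those cubes have total volume less
than $(8\delta_m)^n$. Then $|t_i-t_j|_\infty\geq4r_i\geq2r_i+2r_j$ for such $i$,
so the rooms within a group are disjoint. Since $r_j\leq\delta_m$, they lie in
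$Q(18\delta_me_1,6\delta_m)$, and so in the slab $12\delta_m<x_1<24\delta_m$.
These slabs are disjoint. Thus the $U_j$ are pairwise disjoint, none contains
$0$, and each neighbourhood of $0$ contains all but finitely many of them.

Let $K_j$ be any compact set with $S_j\subset K_j\subset U_j\setminus Q_j$ and
$U_j\setminus K_j$ connected. One choice is $K_j=S_j$. Another, thickening the
wall as in \cite[\S1.4]{CS}, is the Lipschitz polyhedron
\[
K_j=t_j+\Big(\overline{Q(0,3r_j/2)}\setminus\big(Q(0,r_j)\cup
\{x:x_n>0,\ |x_i|<\eps_j\mbox{ for }1\leq i<n\}\big)\Big).
\]
Then $\Gamma:=\{0\}\cup\bigcup_jK_j$ is compact and \eqref{eq:goal} holds.

To see that $\Omega$ is connected, let $g:\Omega\to\{0,1\}$ be continuous. It is
constant on each $U_j\setminus K_j$, and we extend it to $K_j$ by that constant.
The extension is locally constant on the connected set
$\R^n\setminus\{0\}=\Omega\cup\bigcup_jU_j$, so $g$ is constant.\qed

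\end{document}
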